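\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\CO}{C(\overline\Omega)}

\title{Positive solutions to indefinite Neumann problems\\ with weights of arbitrary average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions to the Neumann problem for
$$
\Delta u+\big(\lambda a^+(x)-\mu a^-(x)\big)g(u)=0
$$
in a bounded domain of any dimension. The weight $a$ is an arbitrary sign-changing function, and $g$ is continuous, positive, superlinear at zero and sublinear at infinity. We show that the solvability region in the $(\lambda,\mu)$-plane is bounded by two monotone curves, and that inside it there are at least two solutions whenever the average of the weight is not zero. The average may be positive and need not be small: if the primitive of $g$ is slowly varying at infinity, then $\Delta u+\lambda a(x)g(u)=0$ has a positive solution for every sign-changing $a$ and all large $\lambda$. In a natural class of nonlinearities this condition is also necessary. The proofs combine lower and upper solutions with a one-dimensional reduction of the action functional.
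\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35J25; 34B18; 35B09.}\\
{\footnotesize \textbf{Keywords}. Indefinite weight; Average condition; Neumann problem; Lower and upper solutions.}

\section{Introduction and statement of the main results}

Let $\Omega\subset\RR^N$, $N\ge1$, be a smooth bounded domain. We are concerned with \emph{positive} solutions to
\begin{equation}\label{Pq}
\Delta u+q(x)g(u)=0\ \mbox{ in }\Omega,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Omega,
\end{equation}
that is, weak solutions $u\in H^1(\Omega)\cap\CO$ with $\min u>0$. Here $q\in L^p(\Omega)\setminus\{0\}$, with $p=1$ if $N=1$ and $N/2<p<+\infty$ if $N\ge2$. On $g:[0,+\infty[\,\to\RR$ we always assume that
\begin{equation}\label{g}
g \mbox{ is continuous},\quad g(u)>0\ \mbox{ for } u>0,\quad \lim_{u\to0^+}\frac{g(u)}{u}=\lim_{u\to+\infty}\frac{g(u)}{u}=0,
\end{equation}
and we set $G(u)=\int_0^ug$. A positive solution satisfies $\int_\Omega qg(u)=0$, so $q$ has to change sign. If $g$ is of class $C^1$, it also satisfies
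\begin{equation}\label{med}
\int_\Omega q=-\int_\Omega \frac{g'(u)}{g(u)^2}\,|\nabla u|^2 .
\end{equation}
Thus an increasing $g$ requires a weight with negative average. Most of the literature on indefinite Neumann problems deals with this case; see \cite{BPT} for sublinear and \cite{AT,BCN} for superlinear nonlinearities.
\smallbreak
Fix $a\in L^p(\Omega)$ with $a^+\not\equiv0$ and $a^-\not\equiv0$. For $\lambda,\mu>0$, put $q_{\lambda,\mu}=\lambda a^+-\mu a^-$ and consider
\begin{equation}\label{P}
\Delta u+\big(\lambda a^+(x)-\mu a^-(x)\big)g(u)=0\ \mbox{ in }\Omega,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Omega.
\end{equation}
The average of $q_{\lambda,\mu}$ is positive, zero or negative according as $\mu$ is smaller than, equal to or larger than
$$
\mu_0(\lambda)=\lambda\,\frac{\int_\Omega a^+}{\int_\Omega a^-}.
$$
For $N=1$, $\mu>\mu_0(\lambda)$ and $\lambda$ large, two positive solutions were found by Boscaggin, Feltrin and Zanolin \cite{BFZ16}, following \cite{BZ12}. They require $a\ge0$, $a\not\equiv0$ on some interval, and either regular oscillation or smoothness of $g$ at zero and at infinity. More solutions appear if $a$ has several positive humps and $\mu$ is large too \cite{BFZ18}.
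\smallbreak
The closest earlier work is by Boscaggin and Garrione \cite{BG}, who reached weights with positive average by a shooting method. They assume that $N=1$, that $a$ changes sign exactly once, and that
\begin{equation}\label{BGhyp}
g\in C^1,\quad g'(0)=g'(+\infty)=0,\quad g'>0\mbox{ near } 0^+,\quad g'<0\mbox{ near }+\infty.
\end{equation}
For every $\lambda>0$ they obtain one positive solution at $\mu=\mu_0(\lambda)$ and two for $\mu$ in a deleted neighborhood of $\mu_0(\lambda)$. The neighborhood is unbounded on the right when $\lambda$ is large, but its extent on the left is not estimated. We know of no later improvement of this theorem.
\smallbreak
Our first result describes the whole solvability region, in every dimension, for every sign-changing $a$ and under \eqref{g} alone. Let
$$
V=\{z\in H^1(\Omega): z=0\mbox{ a.e. in }\{a<0\}\}.
$$

\begin{theorem}\label{thA}
Assume \eqref{g}. There exist nondecreasing functions $\mu_-,\mu_+$ on $]0,+\infty[\,$, with $0\le\mu_-(\lambda)\le\mu_0(\lambda)<\mu_+(\lambda)\le+\infty$, having the following properties.
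\begin{itemize}
\item[(i)] For every $\lambda>0$ and $\mu\in\,]\mu_-(\lambda),\mu_+(\lambda)[\,$, problem \eqref{P} has at least one positive solution, and at least two if $\mu\ne\mu_0(\lambda)$.
\item[(ii)] Problem \eqref{P} has no positive solution if $\mu\notin[\mu_-(\lambda),\mu_+(\lambda)]$. This holds for every $\lambda>0$ if $g$ is locally Lipschitz continuous on $]0,+\infty[\,$, and for all but countably many $\lambda$ in general.
\item[(iii)] $\mu_+(\lambda)/\lambda\to+\infty$ as $\lambda\to+\infty$. Moreover, $\mu_+(\lambda)=+\infty$ for $\lambda$ large, provided that
\begin{equation}\label{V}
\mbox{there exists } z\in V \mbox{ with } a^+z\not\equiv0.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{V} holds, for instance, if $a\ge0$ and $a\not\equiv0$ on some ball. The second result concerns the lower curve, that is, weights with positive average.

\begin{theorem}\label{thB}
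Assume \eqref{g}.
\begin{itemize}
\item[(i)] If $g$ is nondecreasing, then $\mu_-\equiv\mu_0$. Otherwise, $\mu_-(\lambda)<\mu_0(\lambda)$ for all small $\lambda>0$.
\item[(ii)] If $\ell=\limsup_{u\to+\infty}g(u)$ is finite and the set $\{g>\ell\}$ contains arbitrarily long intervals (in particular, if $g(+\infty)=0$), then $\mu_-(\lambda)<\mu_0(\lambda)$ for every $\lambda>0$.
\item[(iii)] If $G$ is slowly varying, that is,
\begin{equation}\label{SV}
\lim_{u\to+\infty}\frac{G(2u)}{G(u)}=1,
\end{equation}
then $\mu_-(\lambda)/\lambda\to0$ as $\lambda\to+\infty$.
\item[(iv)] Let $g$ be nondecreasing near zero and nonincreasing near infinity, with
$$
\liminf_{u\to+\infty}\frac{g(2u)}{g(u)}>0.
$$
Let $a^-\in L^\infty(\Omega)$ and $a\ge\delta>0$ on some ball. Then \eqref{SV} is also necessary in order that $\mu_-(\lambda)/\lambda\to0$ as $\lambda\to+\infty$. If $\liminf_{u\to+\infty}ug(u)/G(u)>0$, then even $\liminf_{\lambda\to+\infty}\mu_-(\lambda)/\lambda>0$.
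\end{itemize}
\end{theorem}

Condition \eqref{SV} holds if $g$ is integrable or if $ug(u)$ is bounded. Taking $\mu=\lambda$ in Theorems \ref{thA} and \ref{thB}(iii), we obtain a result with no restriction on the average.

\begin{corollary}\label{cor}
Assume \eqref{g} and \eqref{SV}, and let $a\in L^p(\Omega)$ be any sign-changing function. For all large $\lambda$, the Neumann problem for $\Delta u+\lambda a(x)g(u)=0$ has a positive solution, and it has at least two if $\int_\Omega a\neq0$.
\end{corollary}

For the model nonlinearity
$$
g(u)=\frac{u^\sigma}{1+u^{\sigma+\rho}},\qquad \sigma>1,\quad\rho>0,
$$
the conclusion of Corollary \ref{cor} holds for all sign-changing weights \emph{if and only if} $\rho\ge1$. Indeed, for $\rho<1$, Theorem \ref{thB}(iv) yields continuous sign-changing weights for which there is no positive solution when $\lambda$ is large.
\smallbreak
To describe the boundary of the region we use a mild regularity condition: for every $C>0$,
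\begin{equation}\label{SN}
\sup_{|s-u|\le Cg(u)}\left|\frac{g(s)}{g(u)}-1\right|\to0\quad\mbox{ as } u\to0^+\mbox{ and as }u\to+\infty.
\end{equation}
Functions with this property are called self-neglecting in \cite{BGT}. In the presence of \eqref{g}, it holds if $g'(0)=g'(+\infty)=0$, and also if $g$ is regularly oscillating at both ends in the sense of \cite{BFZ16}.

\begin{theorem}\label{thC}
Assume \eqref{g} and \eqref{SN}, and let $g$ be locally Lipschitz continuous on $]0,+\infty[\,$.
\begin{itemize}
\item[(i)] The functions $\mu_\pm$ are continuous, with values in $]0,+\infty]$. Problem \eqref{P} has a positive solution for $\mu=\mu_\pm(\lambda)$ whenever this number is finite and different from $\mu_0(\lambda)$.
\item[(ii)] One has $\mu_+(\lambda)=+\infty$ if and only if there is $z\in V\cap L^\infty(\Omega)$, $z\ge0$, $z\not\equiv0$, with
\begin{equation}\label{lim}
\int_\Omega\nabla z\cdot\nabla\xi=\lambda\int_\Omega a^+g(z)\xi\quad\mbox{ for every }\xi\in V.
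\end{equation}
These values of $\lambda$ form a half-line $[\lambda^*,+\infty[\,$, with $\lambda^*>0$, if \eqref{V} holds. There are none if \eqref{V} fails.
\end{itemize}
\end{theorem}

Under \eqref{g} and \eqref{BGhyp}, Theorems \ref{thA}, \ref{thB}(ii) and \ref{thC} all apply. Hence $0<\mu_-(\lambda)<\mu_0(\lambda)<\mu_+(\lambda)$, and \eqref{P} has a positive solution exactly when $\mu_-(\lambda)\le\mu\le\mu_+(\lambda)$. This contains \cite[Theorem 1.1]{BG}. It also closes the gap between that theorem and the nonexistence statements in \cite[Remark 3.1]{BG}. Even for negative average and $N=1$, Theorem \ref{thA} goes beyond the undamped case of \cite{BFZ16}, as it needs neither regular oscillation nor smoothness of $g$.

The threshold $\rho=1$ has a counterpart for the singular equation $u''+a(t)u^{-\rho}=0$. For two-step weights, a positive average is sufficient for solvability exactly when $\rho\ge1$; see Cagnetta \cite{Ca} and the references therein. For general weights that problem is more delicate \cite{HZ,Ur}, whereas Corollary \ref{cor} puts no condition on the shape of $a$. The alternative between zero, one and two solutions is of Ambrosetti--Prodi type; for a recent result of this kind with an indefinite weight and an additive parameter, see \cite{BF}.
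\smallbreak
The curves $\mu_\pm$ will be defined as the thresholds for the existence of lower and upper solutions, and multiplicity will follow from the classical degree argument of Amann \cite{Am} (see also \cite{DCH}). To construct lower and upper solutions, we minimize the action functional among functions with a prescribed weighted mean. This reduction is familiar from the forced pendulum equation \cite{Cas,Ta}, and the change of variable $\int du/g$ that we use with it is taken from \cite{BZ15,BG}. The new ingredients are estimates of the reduced functional. One of them, based on the Hardy--Littlewood maximal inequality, replaces all regularity assumptions on $g$. Another, obtained by rescaling, gives Theorem \ref{thB}(iii).
\smallbreak
Theorem \ref{thA} is proved in Section \ref{s2}, and Theorems \ref{thB} and \ref{thC} in Section \ref{s3}. Section \ref{s4} contains an explicit solvability criterion, comments on the hypotheses and the periodic version of the results.

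\section{Proof of Theorem \ref{thA}}\label{s2}

We extend $g$ and $G$ by zero to the negative half-line and put $\gamma(t)=\max_{s\le t}g(s)$. By \eqref{g}, $\gamma(t)=o(t)$ as $t\to0^+$ and as $t\to+\infty$, and $g(s)\le k_0s^+$ for some $k_0>0$. Integrals are over $\Omega$ unless otherwise stated. Equations and inequalities are meant in the weak sense, with (nonnegative) test functions in $H^1=H^1(\Omega)$, so that they include the boundary condition. For $q\in L^p\setminus\{0\}$ we write
$$
\av{u}=\frac{\int|q|u}{\int|q|},\qquad J(u)=\frac12\int|\nabla u|^2-\int qG(u).
$$
We use the following standard facts. They are elementary for $N=1$. For $N\ge2$, the last two follow from the De Giorgi--Moser estimates and reflection across $\partial\Omega$; see \cite{St,GT,Ni}.
\begin{itemize}
\item[(E1)] $H^1$ embeds compactly in $L^{2p'}$, and $\int(1+|q|)(u-\av u)^2\le P\int|\nabla u|^2$ for some $P=P(q)$. In particular, $J$ is of class $C^1$ and weakly lower semicontinuous on $H^1$.
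\item[(E2)] If $u\in H^1$ and $-\Delta u=f$, where $|f|\le m(1+|u|)$ with $m\in L^p$, then $u\in\CO$ and $\osc u\le C_0\|f\|_{L^p}$, with $C_0=C_0(\Omega,p)$. The operator $(-\Delta+1)^{-1}:L^p\to\CO$ is compact and order preserving.
\item[(E3)] If $0\le z\in H^1\cap\CO$ and $-\Delta z+mz\ge0$ with $0\le m\in L^p$, then $z\equiv0$ or $\min z>0$.
\end{itemize}
By (E3) with $m=k_0|q|$, every nontrivial nonnegative solution to \eqref{Pq} is positive. Further, if $-\Delta u=qg(u)+\theta|q|$ with $\theta\in\RR$, integration gives $|\theta|\le\max g(u)$. Hence
\begin{equation}\label{osc}
\osc u\le2C_0\|q\|_{L^p}\max_{\overline\Omega}g(u)\le 2C_0\|q\|_{L^p}\,\gamma(\max u).
\end{equation}

\subsection{Lemmas on lower and upper solutions}

A nonnegative $\alpha\in H^1\cap L^\infty$ is a \emph{lower solution} for the weight $q$ if $-\Delta\alpha\le qg(\alpha)$. We call it \emph{strict} if it is continuous and positive on $\overline\Omega$ and is a lower solution for $q-\epsilon|q|$ for some $\epsilon>0$. \emph{Upper solutions} and \emph{strict upper solutions} are defined by reversing the differential inequality and using $q+\epsilon|q|$. The lemmas of this subsection adapt well-known arguments to our setting.

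\begin{lemma}\label{touch}
Let $\alpha\le\beta$ be a continuous lower and a continuous upper solution, one of which is strict. Then $\alpha<\beta$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\alpha$ be strict, the other case being symmetric, and put $2\delta=\epsilon\min g(\alpha)>0$. By uniform continuity there is $K$ such that $|g(s)-g(t)|\le\delta+K|s-t|$ on $[0,\max\beta]$. Then $z=\beta-\alpha$ satisfies
$$
-\Delta z\ge q\big(g(\beta)-g(\alpha)\big)+\epsilon|q|g(\alpha)\ge|q|(\delta-Kz).
$$
Thus $z\not\equiv0$, and (E3) applies.
\end{proof}

\begin{lemma}\label{ordered}
Let $\alpha\le\beta$ be a lower and an upper solution. Then \eqref{Pq} has a solution which minimizes $J$ on $\{u\in H^1:\alpha\le u\le\beta\}$.
\end{lemma}

\begin{proof}
With $f(x,s)=q(x)g(s)$ and $\Pi u=\max\{\alpha,\min\{u,\beta\}\}$, consider
\begin{equation}\label{trunc}
-\Delta u+u=f(x,\Pi u)+\Pi u.
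\end{equation}
Testing with $(u-\beta)^+$ and $(\alpha-u)^+$ shows that its solutions satisfy $\alpha\le u\le\beta$. The action functional of \eqref{trunc} is coercive and weakly lower semicontinuous, and it differs from $J$ by a constant on the order interval. Any of its minimizers has the required properties.
\end{proof}

\begin{lemma}\label{reversed}
Let $\alpha$ be a strict lower and $\beta$ a strict upper solution, with $\beta<\alpha$. Then \eqref{Pq} has a positive solution $u$ with $u\not\le\beta$ and $u\not\ge\alpha$.
\end{lemma}

\begin{proof}
Choose $R$ with $\max\alpha+C_0\|q\|_{L^p}\gamma(2R)<R$. Take a continuous $g_R$ with $0\le g_R\le g$, equal to $g$ on $[0,R]$ and to zero outside $[0,2R]$, and consider
\begin{equation}\label{mod}
-\Delta u=f(x,u):=q(x)g_R(u)+u^--(u-2R)^+.
\end{equation}
Testing with $u^-$ and $(u-2R)^+$, we see that every solution satisfies $0\le u\le2R$. If moreover $\min u\le\max\alpha$, then $u<R$ by (E2), so that $u$ solves \eqref{Pq}. Together with Lemma \ref{touch}, this shows that for each of the three pairs
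$$
(\alpha',\beta')=(-1,2R+1),\qquad(-1,\beta),\qquad(\alpha,2R+1),
$$
every solution to \eqref{mod} with $\alpha'\le u\le\beta'$ belongs to the open set $\{u\in\CO:\alpha'<u<\beta'\}$. In each pair, $-\Delta\alpha'\le f(x,\alpha')$ and $-\Delta\beta'\ge f(x,\beta')$.

The operator $\mathcal Tu=(-\Delta+1)^{-1}(f(\cdot,u)+u)$ is completely continuous on $\CO$. Let $\Pi$ be the truncation associated with one of the pairs. Then $\mathcal T\circ\Pi$ has bounded range, and its fixed points lie between $\alpha'$ and $\beta'$, as for \eqref{trunc}. By excision, the Leray--Schauder degree of $I-\mathcal T$ on each of the three open sets equals $1$. The last two sets are disjoint and contained in the first, so \eqref{mod} has a solution $u$ belonging to neither of them. Then $u\not\le\beta$ and $u\not\ge\alpha$. In particular $u\not\equiv0$ and $\min u\le\max\alpha$, so $u$ is a positive solution to \eqref{Pq}.
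\end{proof}

\begin{lemma}\label{lip}
Let $g$ be locally Lipschitz continuous on $]0,+\infty[\,$. If there is a positive continuous lower (resp.\ upper) solution which is not a solution, then there is a strict lower (resp.\ upper) solution.
\end{lemma}

\begin{proof}
Let $\alpha$ be such a lower solution, so that $h=qg(\alpha)+\Delta\alpha$ is a nonzero nonnegative element of $(H^1)'$. Let $K$ be a Lipschitz constant for $g$ on $[\frac12\min\alpha,\max\alpha+1]$, and let $z\in H^1$ solve $-\Delta z+(K+1)|q|z=h$. Testing with $z^-$ gives $z\ge0$, and (E2) applied to $\alpha+z$ shows that $z$ is continuous. Hence $\min z>0$ by (E3). For $t>0$ small,
$$
-\Delta(\alpha+tz)=qg(\alpha)-(1-t)h-t(K+1)|q|z\le qg(\alpha+tz)-t|q|z,
$$
so $\alpha+tz$ is a strict lower solution. For an upper solution $\beta$, take $h=-\Delta\beta-qg(\beta)$ and use $\beta-tz$.
\end{proof}

\subsection{The reduction argument}

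Since $G(s)=o(s^2)$ at infinity, (E1) implies that $J$ is coercive on every set $\{c_1\le\av u\le c_2\}$. We may thus define
$$
\varphi(c)=\min\{J(u):u\in H^1,\ \av u=c\},\qquad c\ge0.
$$
A function attaining this minimum will be called a \emph{$c$-minimizer}. It solves
\begin{equation}\label{mult}
-\Delta u=qg(u)+\theta|q|
\end{equation}
for some $\theta\in\RR$, so it is continuous and satisfies \eqref{osc}.

\begin{lemma}\label{slab}
Let $0\le c_1<c_2$. If $\varphi(c_1)<\varphi(c_2)$, then for some $c\in[c_1,c_2]$ there is a $c$-minimizer which is a strict upper solution. If $\varphi(c_1)>\varphi(c_2)$, then for some $c\in[c_1,c_2]$ there is a $c$-minimizer with $\theta<0$; if positive, it is a strict lower solution.
\end{lemma}

\begin{proof}
In the first case, fix $\theta_0>0$ with $\varphi(c_1)-\theta_0c_1<\varphi(c_2)-\theta_0c_2$, and let $u$ minimize $J(u)-\theta_0\av u$ on $\{c_1\le\av u\le c_2\}$. Then $u$ is a $c$-minimizer for some $c<c_2$. Comparing it with $u+t$, for small $t>0$, we get $\theta\int|q|=J'(u)[1]\ge\theta_0$, so $\theta>0$. Testing \eqref{mult} with $u^-$ gives $\int|\nabla u^-|^2+\theta\int|q|u^-=0$, whence $u\ge0$. As $u\not\equiv0$ by \eqref{mult}, (E3) yields $\min u>0$. Since $g(u)$ is bounded, $u$ is a strict upper solution.

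In the second case, minimize $J(u)+\theta_0\av u$ for a small $\theta_0>0$ and compare with $u-t$.
\end{proof}

The next lemma is the key step. Without regularity of $g$ we cannot estimate $\varphi(c)$ precisely for all small or all large $c$, but we can do so for sufficiently many of them.

\begin{lemma}\label{barrier}
If $\int q<0$, there exist strict upper solutions with arbitrarily small maximum, and strict upper solutions with arbitrarily large minimum. If $\int q>0$, the same is true for strict lower solutions.
\end{lemma}

\begin{proof}
We treat the two ends $0^+$ and $+\infty$ together. When working at $0^+$, we replace $g(s)$ by $g(\min\{s,\delta\})$, with $\delta$ so small that the new function satisfies $2C_0\|q\|_{L^p}\gamma(t)\le t/2$ for all $t>0$. This does not affect small lower and upper solutions. At $+\infty$, the same inequality holds for $t$ large. By \eqref{osc}, when $c$ is close to the chosen end, every $c$-minimizer has $\osc u\le\frac12\max u$, and therefore
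\begin{equation}\label{range}
c/2\le u\le2c.
\end{equation}

Set $F=\sqrt G$, unless we work at $+\infty$ and $G(+\infty)$ is finite; in that case set $F=\sqrt{G(+\infty)-G}$. On $]0,+\infty[\,$ the function $F$ is positive, monotone and of class $C^1$, and
$$
|G(s)-G(t)|=|F(s)^2-F(t)^2|.
$$
As $t$ tends to the chosen end, $F(t)=o(t)$, and $F(t)$ tends either to $0$ or to $+\infty$.

Fix $\epsilon\in\,]0,1]$ with $4\epsilon P\le1$ and $4\epsilon\int|q|\le|\int q|$. We call $c$ \emph{good} if
$$
|F(s)-F(c)|\le\epsilon|s-c|\quad\mbox{ for every }s\in[c/2,2c].
$$
The Hardy--Littlewood inequality states that, for $f\in L^1(\RR)$, the set of $c$ such that $|\int_c^sf|>\epsilon|s-c|$ for some $s$ has measure at most $2\|f\|_{L^1}/\epsilon$. Apply it to $f=F'\chi_{[t/2,4t]}$. The points of $[t,2t]$ which are not good form a set of measure at most
$$
\frac2\epsilon\,|F(4t)-F(t/2)|=o(t).
$$
Hence good points accumulate at the chosen end.

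If $c$ is good and $s\in[c/2,2c]$, then
$$
|G(s)-G(c)|\le2\epsilon F(c)|s-c|+\epsilon^2(s-c)^2\le\epsilon F(c)^2+2\epsilon(s-c)^2.
$$
Let $c$ be good and close to the chosen end, and let $u$ be a $c$-minimizer. By \eqref{range} and (E1),
$$
J(u)\ge\Big(\frac12-2\epsilon P\Big)\int|\nabla u|^2-G(c)\int q-\epsilon F(c)^2\int|q|.
$$
Since also $\varphi(c)\le J(c)=-G(c)\int q$, we obtain
\begin{equation}\label{good}
-\frac14F(c)^2\Big|\int q\Big|\le\varphi(c)+G(c)\int q\le0.
\end{equation}
Now take good points $c_1<c_2$, as close to the chosen end as we wish, such that one of the numbers $F(c_i)^2$ is at least twice the other. Then $G(c_2)-G(c_1)\ge\frac12\max_iF(c_i)^2$. By \eqref{good}, the difference $\varphi(c_2)-\varphi(c_1)$ is nonzero and has the sign of $-\int q$. Lemma \ref{slab} and \eqref{range} conclude the proof.
\end{proof}

For weights with zero average we use an identity. As $g(s)\le k_0s$, the map $u\mapsto\int_1^uds/g(s)$ is a diffeomorphism of $]0,+\infty[\,$ onto $\RR$. Its inverse $U$ satisfies $U'=g(U)$. If $\int q=0$, let $w\in H^1\cap\CO$ solve $-\Delta w=q$; this function is not constant. For $u\in H^1\cap L^\infty$ we have $\int qG(u)=\int g(u)\nabla u\cdot\nabla w$, that is,
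\begin{equation}\label{square}
J(u)=\frac12\int|\nabla u-g(u)\nabla w|^2-\frac12\int g(u)^2|\nabla w|^2.
\end{equation}
In particular, for every $c\in\RR$,
\begin{equation}\label{zc}
z_c=U(c+w)\quad\mbox{ satisfies }\quad J(z_c)=-\frac12\int g(z_c)^2|\nabla w|^2<0.
\end{equation}

\subsection{Conclusion of the proof}

We now take $q=q_{\lambda,\mu}$, write $J_{\lambda,\mu}$ for $J$, and define
\begin{align*}
\mu_+(\lambda)&=\sup\{\mu>0:\eqref{P}\mbox{ has a strict lower solution}\},\\
\mu_-(\lambda)&=\inf\{\mu>0:\eqref{P}\mbox{ has a strict upper solution}\}.
\end{align*}
Lemma \ref{barrier} gives $\mu_-\le\mu_0\le\mu_+$. A lower solution remains such when the weight is increased, and
$$
q_{\lambda,\mu}-\epsilon|q_{\lambda,\mu}|=q_{(1-\epsilon)\lambda,(1+\epsilon)\mu}.
$$
So a strict lower solution for $(\lambda,\mu)$ is the same thing as a positive continuous lower solution for some $(\lambda',\mu')$ with $\lambda'<\lambda$ and $\mu'>\mu$. It follows that $\mu_+$ is nondecreasing and left continuous, and that a strict lower solution exists if and only if $\mu<\mu_+(\lambda)$. Symmetrically, $\mu_-$ is nondecreasing and right continuous, and a strict upper solution exists if and only if $\mu>\mu_-(\lambda)$.

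We claim that
\begin{equation}\label{star}
\mu\ge\mu_0(\lambda),\quad J_{\lambda,\mu}(z)<0\ \mbox{ for some }0\le z\in H^1\cap L^\infty\quad\Longrightarrow\quad\mu<\mu_+(\lambda).
\end{equation}
Indeed, $J_{\lambda',\mu'}(z)<0$ for some $\lambda'<\lambda$ and $\mu'>\mu$. The weight $q_{\lambda',\mu'}$ has negative average, so it has an upper solution $\beta\ge z$ by Lemma \ref{barrier}. Lemma \ref{ordered}, with $\alpha=0$, gives a solution for $(\lambda',\mu')$ with negative action. This solution is positive, hence a strict lower solution for $(\lambda,\mu)$, and \eqref{star} follows.

By \eqref{zc} and \eqref{star}, $\mu_0(\lambda)<\mu_+(\lambda)$ for every $\lambda$. (A variational proof of this inequality was suggested in \cite[Remark 3.3]{BG}.)
\smallbreak
\emph{Proof of (i).} If $\mu_0(\lambda)<\mu<\mu_+(\lambda)$, there is a strict lower solution $\alpha$, and Lemma \ref{barrier} gives strict upper solutions $\beta_0<\alpha<\beta_1$. Lemma \ref{ordered} yields a solution $u_1\ge\alpha$. Lemma \ref{reversed}, applied to $\beta_0<\alpha$, yields a positive solution $u_2\not\ge\alpha$.

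If $\mu_-(\lambda)<\mu\le\mu_0(\lambda)$, there is a strict upper solution $\beta$. The functional takes negative values between $0$ and $\beta$: use a small positive constant if $\mu<\mu_0(\lambda)$, and $z_c$ with $c\ll0$ if $\mu=\mu_0(\lambda)$. So Lemma \ref{ordered} yields a positive solution $u_1\le\beta$. If $\mu<\mu_0(\lambda)$, Lemma \ref{barrier} also gives a strict lower solution $\alpha>\beta$, and Lemma \ref{reversed} yields a positive solution $u_2\not\le\beta$.
\smallbreak
\emph{Proof of (ii).} Let $u$ be a positive solution for $(\lambda,\mu)$. It is a strict lower solution for $(\lambda',\mu')$ whenever $\lambda'>\lambda$ and $\mu'<\mu$. Thus $\mu\le\mu_+(\lambda')$ for all $\lambda'>\lambda$, and similarly $\mu\ge\mu_-(\lambda')$ for all $\lambda'<\lambda$. This proves the assertion when both monotone functions $\mu_\pm$ are continuous at $\lambda$, hence outside a countable set.

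For $\mu'<\mu$, the function $u$ is also a lower solution for $(\lambda,\mu')$, and it is not a solution. If $g$ is locally Lipschitz continuous, Lemma \ref{lip} therefore gives $\mu'<\mu_+(\lambda)$. Hence $\mu\le\mu_+(\lambda)$, and in the same way $\mu\ge\mu_-(\lambda)$.
\smallbreak
\emph{Proof of (iii).} Let $k\ge\mu_0(1)$. Approximating the characteristic function of $\{a>0\}$ a.e.\ by smooth functions with values in $[0,1]$, we find $z$ with $\int(a^+-ka^-)G(z)>0$. For $\lambda$ large, $J_{\lambda,k\lambda}(z)<0$, so $\mu_+(\lambda)>k\lambda$ by \eqref{star}.

If $z$ is as in \eqref{V}, we may assume $0\le z\le1$ after replacing it by $\min\{|z|,1\}$. Then $J_{\lambda,\mu}(z)=\frac12\int|\nabla z|^2-\lambda\int a^+G(z)$ does not depend on $\mu$ and is negative for $\lambda$ large. By \eqref{star}, $\mu_+(\lambda)=+\infty$. \qed

\section{Proof of Theorems \ref{thB} and \ref{thC}}\label{s3}

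\subsection{Existence for weights with positive average}

By Lemma \ref{slab}, to prove that $\mu_-(\lambda)<\mu$ it is enough to find, for the weight $q_{\lambda,\mu}$, a nonnegative $z\in H^1$ and a number $t$ such that
\begin{equation}\label{goal}
\av z<t\quad\mbox{ and }\quad J(z)<\varphi(t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}(i)]
Let $g$ be nondecreasing, and let $u$ be a positive solution. On the range of $u$, approximate $g$ uniformly by positive nondecreasing $C^1$ functions $g_n$. Testing with $1/g_n(u)$ gives $\int qg(u)/g_n(u)\le0$, hence $\int q\le0$. By Theorem \ref{thA}(i), $\mu_-\equiv\mu_0$.

Suppose instead that $g(s)>g(t)$ for some $0<s<t$, and take $\mu=\mu_0(\lambda)$. Then $q=\lambda q_1$, and we may take $w=\lambda w_1$, with $q_1,w_1$ independent of $\lambda$. Let $\lambda\to0^+$. By \eqref{osc}, the $t$-minimizers converge uniformly to $t$, while $z=U(U^{-1}(s)+\lambda w_1)$ converges uniformly to $s$. From \eqref{square} and \eqref{zc},
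$$
\varphi(t)\ge-\frac{\lambda^2}2\big(g(t)^2+o(1)\big)\int|\nabla w_1|^2,\qquad
J(z)=-\frac{\lambda^2}2\big(g(s)^2+o(1)\big)\int|\nabla w_1|^2.
$$
So \eqref{goal} holds for $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
Fix $\lambda$ and take $\mu=\mu_0(\lambda)$. Since $g$ is bounded, $\osc z_c\le\sup g\cdot\osc w$. As $c$ varies, $\min z_c$ takes every positive value. We can thus choose $c$ so that $g(z_c)>\ell$ on $\overline\Omega$. By \eqref{osc}, the $t$-minimizers tend uniformly to $+\infty$ as $t\to+\infty$. Hence \eqref{square} and \eqref{zc} give
$$
\liminf_{t\to+\infty}\varphi(t)\ge-\frac{\ell^2}2\int|\nabla w|^2>J(z_c),
$$
and \eqref{goal} holds for $t$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(iii)]
Fix $k>0$ and put $b=a^+-ka^-$. We show that \eqref{goal} holds for $q=\lambda b$ when $\lambda$ is large, so that $\mu_-(\lambda)<k\lambda$. The mean $\av\cdot$ does not depend on $\lambda$, and $P$ will denote the constant $P(b)$ of (E1).

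By the Lebesgue differentiation theorem there is a ball $B\Subset\Omega$ with $\int_Bb<0$. Let $y_0$ be a positive multiple of $\operatorname{dist}(\cdot,B)$, so small that
$$
E:=\frac12\int|\nabla y_0|^2-\int_{\Omega\setminus B}b<-\int b.
$$
Fix $K>\max\{1,24P,\av{y_0}\}$. For $\lambda$ large, choose $M\ge1$ with $M^2=\lambda G(M)$; this is possible because $G(M)=o(M^2)$. Then $M\to+\infty$ as $\lambda\to+\infty$, and
$$
\frac{J(My)}{M^2}=\frac12\int|\nabla y|^2-\int b\,G_M(y),\qquad\mbox{where }\ G_M(s)=\frac{G(Ms)}{G(M)}.
$$
By \eqref{SV} and the monotonicity of $G$, we have $G_M\to1$ uniformly on compact subsets of $]0,+\infty[\,$. For $M$ large, $G(2u)\le2G(u)$ for all $u\ge M$, and therefore $0\le G_M(s)\le\max\{1,2s\}$ on $\RR$. Since $G_M(0)=0$, dominated convergence gives
$$
J(My_0)/M^2\to E.
$$
If $|s-K|>K/2$, then $|G_M(s)-1|\le\max\{1,2s\}\le6|s-K|\le12(s-K)^2/K$. Consequently,
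$$
|G_M(s)-1|\le\epsilon_M+\frac{12}K(s-K)^2\quad\mbox{ for every }s\in\RR,
$$
with $\epsilon_M\to0$. For any $y\in H^1$ with $\av y=K$, (E1) now yields
$$
\frac{J(My)}{M^2}\ge\Big(\frac12-\frac{12P}K\Big)\int|\nabla y|^2-\int b-\epsilon_M\int|b|\ge-\int b-\epsilon_M\int|b|.
$$
Thus \eqref{goal} holds for $\lambda$ large, with $z=My_0$ and $t=MK$.
\end{proof}

\subsection{Necessity of slow variation}

\begin{proof}[Proof of Theorem \ref{thB}(iv)]
Choose $R>0$ and $c_0>0$ such that $g$ is nonincreasing on $[R,+\infty[\,$ and $g(2u)\ge c_0g(u)$ there. We shall prove that for every $K>0$ there is $C_*>0$ such that
\begin{equation}\label{claim}
M\ge R,\quad G(M)\le KMg(M),\quad\Lambda=\frac M{g(M)}\qquad\Longrightarrow\qquad\mu_-(C_*\Lambda)\ge\frac\Lambda{\|a^-\|_{L^\infty}}.
\end{equation}
This gives both assertions. Indeed, $\Lambda$ depends continuously on $M$ and tends to $+\infty$ with $M$. If \eqref{SV} fails, the inequality $G(2M)-G(M)\le Mg(M)$ shows that, for a suitable $K$, the hypothesis of \eqref{claim} holds along a sequence $M\to+\infty$. If $\liminf ug(u)/G(u)>0$, it holds for all large $M$.

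Let $B\Subset\Omega$ be a ball on which $a\ge\delta$. By \cite[Lemma 1.1]{FI}, there is $\eta\in C^2(\overline\Omega)$ with $\eta>0$ in $\Omega$, $\eta=0$ on $\partial\Omega$ and $\nabla\eta\ne0$ in $\overline\Omega\setminus B$. Put $\zeta=A(e^{j\eta}-1)$ and $L=\max\zeta$. Taking first $j$ and then $A$ large, we have
$$
\Delta\zeta\ge0\quad\mbox{ and }\quad|\nabla\zeta|\ge1\quad\mbox{ in }\overline\Omega\setminus B.
$$
For $s>0$, let $\Phi_s$ solve
$$
\Phi''=\Lambda g(\Phi)\ \mbox{ on }[0,L],\qquad\Phi(0)=s,\quad\Phi'(0)=0.
$$
Any solution is convex, strictly increasing and satisfies $(\Phi')^2=2\Lambda(G(\Phi)-G(s))$, so it is determined by quadrature. Thus $\Phi_s$ is unique and depends continuously on $s$. Since $g(u)\le k_0u$, it exists on all of $[0,L]$ and tends to zero uniformly as $s\to0^+$.

We show that
\begin{equation}\label{slope}
\Phi_s'\le C\Lambda g(\Phi_s)\quad\mbox{ on }[0,L],\mbox{ for every }s>0,
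\end{equation}
with $C$ depending only on $g$, $K$ and $L$. Fix $\tau\in[0,L]$ and write $t=\Phi_s(\tau)$, $y=\Phi_s'(\tau)$.

If $t\le2R$, then $\max_{[s,t]}g\le C_1g(t)$ for a constant $C_1=C_1(g)$, because $g$ is nondecreasing near zero, and continuous and positive elsewhere. The same bound holds, with $C_1=1/c_0$, if $t>2R$ and $s\ge t/2$. In both cases $y=\Lambda\int_0^\tau g(\Phi_s)\le LC_1\Lambda g(t)$.

In the remaining case, $t>2R$ and $s<t/2$. Convexity gives $t\le2(t-s)\le2Ly$. Also, $G(t)\le G(M)+tg(M)\le(KM+t)g(M)$. Therefore
$$
y^2\le2\Lambda G(t)\le2KM^2+4LMy,
$$
so that $y\le C_2M$ and $t\le2LC_2M$, with $C_2=4L+\sqrt{2K}$. By the choice of $R$ and $c_0$, it follows that $g(M)\le C_3g(t)$ with $C_3=C_3(c_0,K,L)$. Hence $y\le C_2\Lambda g(M)\le C_2C_3\Lambda g(t)$, and \eqref{slope} is proved.

The function $\alpha_s=\Phi_s(\zeta)$ satisfies $\partial_\nu\alpha_s=0$, since $\Phi_s'(0)=0$. Moreover,
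$$
-\Delta\alpha_s=-\Lambda g(\alpha_s)|\nabla\zeta|^2-\Phi_s'(\zeta)\Delta\zeta\le
\begin{cases}
-\Lambda g(\alpha_s)&\mbox{in }\Omega\setminus B,\\
C\|\Delta\zeta\|_{L^\infty}\Lambda g(\alpha_s)&\mbox{in }B.
\end{cases}
$$
Let $C_*=2C\|\Delta\zeta\|_{L^\infty}/\delta$. For $\lambda=C_*\Lambda$ and $\mu<\Lambda/\|a^-\|_{L^\infty}$, every $\alpha_s$ is a strict lower solution. We finish with Serrin's sweeping argument. If a strict upper solution $\beta$ existed, we would have $\alpha_s<\beta$ for $s$ small and $\alpha_s\ge s>\beta$ for $s$ large. At the first $s$ for which $\alpha_s$ touches $\beta$, Lemma \ref{touch} would be violated. This proves \eqref{claim}.
\end{proof}

\subsection{The boundary of the solvability region}

\begin{lemma}\label{compact}
Assume \eqref{g} and \eqref{SN}. Let $q_n\to q$ in $L^p$, with $\int q\ne0$, and let $u_n$ be a positive solution for the weight $q_n$. Then a subsequence of $u_n$ converges uniformly to a positive solution for the weight $q$.
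\end{lemma}

\begin{proof}
Suppose that $\max u_n$ tends to $0$ or to $+\infty$ along a subsequence. By \eqref{osc}, $\osc u_n=o(\max u_n)$. Let $t_n$ be a maximum point of $g$ on the range of $u_n$. Then $t_n$ tends to the same end, and $|u_n-t_n|\le Cg(t_n)$, again by \eqref{osc}. By \eqref{SN}, $g(u_n)/g(t_n)\to1$ uniformly, so
$$
0=\int q_n\frac{g(u_n)}{g(t_n)}\to\int q,
$$
a contradiction. Thus $\max u_n$ stays in a compact subset of $]0,+\infty[\,$. By (E2), a subsequence converges uniformly to a nontrivial nonnegative solution, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(i)]
Solvability at $\mu=\mu_\pm(\lambda)$ follows from Theorem \ref{thA}(i) and Lemma \ref{compact}. If $\mu_-(\lambda)=0$, the same argument would give a positive solution for the weight $\lambda a^+$, which is impossible.

Suppose that $\mu_+(\lambda)<\mu<\lim_{\lambda'\to\lambda^+}\mu_+(\lambda')$ for some $\mu$. Then there are positive solutions for $(\lambda',\mu)$ when $\lambda'$ is slightly larger than $\lambda$. By Lemma \ref{compact} there is one for $(\lambda,\mu)$, against Theorem \ref{thA}(ii). So $\mu_+$ is right continuous, and in the same way $\mu_-$ is left continuous. Continuity from the other side was proved in Section \ref{s2}.
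\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}(ii)]
Let $z$ be as in \eqref{lim}. Given $0\le\xi\in H^1\cap L^\infty$, use $\xi\min\{z/\epsilon,1\}\in V$ as a test function. Dropping the nonnegative term $\epsilon^{-1}\int_{\{z<\epsilon\}}\xi|\nabla z|^2$ and letting $\epsilon\to0^+$, we get
$$
\int\nabla z\cdot\nabla\xi\le\lambda\int a^+g(z)\xi=\int q_{\lambda,\mu}\,g(z)\xi.
$$
By density, $z$ is a lower solution for every $\mu$. By Lemmas \ref{barrier} and \ref{ordered}, there is a positive solution for every $\mu>\mu_0(\lambda)$. Hence $\mu_+(\lambda)=+\infty$.

Conversely, let $\mu_+(\lambda)=+\infty$. Fix $\bar\mu>\mu_0(\lambda)$, and let $u_n$ be positive solutions for $(\lambda,\mu_n)$, with $\bar\mu<\mu_n\to+\infty$. Each $u_n$ is a lower solution for $(\lambda,\bar\mu)$. By Lemma \ref{compact}, all positive solutions for $(\lambda,\bar\mu)$ take their values in a fixed interval $[c_1,c_2]\subset\,]0,+\infty[\,$. By Lemmas \ref{barrier} and \ref{ordered}, $u_n$ lies below one of them, so $u_n\le c_2$. Lemma \ref{barrier} also gives a strict upper solution $\beta<c_1$ for $(\lambda,\bar\mu)$. By Lemma \ref{ordered} we cannot have $u_n\le\beta$, and therefore $\max u_n\ge\min\beta>0$.

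Testing the equation with $u_n$ shows that $\int|\nabla u_n|^2+\mu_n\int a^-g(u_n)u_n$ is bounded. Up to a subsequence, $u_n\to z$ weakly in $H^1$ and a.e., with $0\le z\le c_2$ and $\int a^-g(z)z=0$. Thus $z\in V$. The term containing $\mu_n$ vanishes on test functions in $V$, so $z$ satisfies \eqref{lim}. If $z\equiv0$, then by dominated convergence and (E2),
$$
0\le u_n\le(-\Delta+1)^{-1}\big(\lambda a^+g(u_n)+u_n\big)\to0\quad\mbox{ uniformly},
$$
a contradiction. This proves the equivalence.

Finally, (E1) with $q=a^-$ gives $\int a^+z^2\le P'\int|\nabla z|^2$ on $V$, for some $P'$. Taking $\xi=z$ in \eqref{lim}, we find
$$
0<\int|\nabla z|^2\le\lambda k_0\int a^+z^2\le\lambda k_0P'\int|\nabla z|^2.
$$
So $\mu_+(\lambda)=+\infty$ implies \eqref{V} and $\lambda\ge1/(k_0P')$. The last assertion now follows from Theorem \ref{thA}(iii), since $\mu_+$ is nondecreasing and continuous.
\end{proof}

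\section{Some concluding remarks}\label{s4}

\begin{remark}\label{criterion}
\textbf{A criterion for a given weight.}
It is pointed out in \cite{BG} that the theorem proved there does not decide whether a given weight with positive average is admissible. Here is a test in terms of a linear problem. Let $g$ satisfy \eqref{g} and be of class $C^1$ on $]0,+\infty[\,$, and let $q$ change sign, with $\int q\ne0$. The lowest Neumann eigenvalue of $-\Delta-tq$ is a concave function of $t$. It vanishes at $t=0$ with derivative $-|\Omega|^{-1}\int q$, and it tends to $-\infty$ as $|t|\to+\infty$. Hence, as in \cite{BL}, there are $\kappa$ with $\kappa\int q<0$ and $\psi>0$ such that $-\Delta\psi=\kappa q\psi$. Set $v=\kappa^{-1}\log\psi$. Then:
\smallbreak
\noindent\emph{if $g'/\kappa<1$ on $]0,+\infty[\,$, problem \eqref{Pq} has no positive solution; if $g'/\kappa>1$ on an interval $I$ with $\int_Idu/g(u)>\osc v$, it has at least two.}
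\smallbreak
\noindent Indeed, $-\Delta v=q+\kappa|\nabla v|^2$, so that $u_c=U(c+v)$ satisfies
$$
-\Delta u_c=qg(u_c)+\big(\kappa-g'(u_c)\big)g(u_c)|\nabla v|^2.
$$
Suppose $\int q>0$, that is, $\kappa<0$; for $\int q<0$, exchange lower and upper solutions. In the second case some $u_c$ has its range in $I$, so it is an upper solution but not a solution. Lemma \ref{lip} and Theorem \ref{thA}(i) then apply, with $a=q$ and $\lambda=\mu=1$. In the first case every $u_c$ is a lower solution but not a solution. Given a positive solution $u$, some $u_c$ would touch it from below, and (E3) would force $u\equiv u_c$.
\end{remark}

\begin{remark}
\textbf{The role of condition \eqref{SN}.}
Theorem \ref{thC} fails without \eqref{SN}. Let $g$ satisfy \eqref{g} and be of class $C^1$ on $]0,+\infty[\,$. Suppose that, for each large integer $j$, near $u=2^{-j}$ it rises with slope $j$ from $8^{-j}e^{-j^2}$ to $8^{-j}$, and falls back with slope $-j$ on a nearby interval. On each of these two intervals, $\int du/g=j$. By Remark \ref{criterion}, every sign-changing weight with nonzero average admits two positive solutions. Thus $\mu_-\equiv0$ and $\mu_+\equiv+\infty$.
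\end{remark}

\begin{remark}
\textbf{Nonmonotone nonlinearities.}
For a prescribed $\lambda$, the mere failure of monotonicity of $g$ does not imply $\mu_-(\lambda)<\mu_0(\lambda)$. Fix $a$ and $\lambda$, and let $g_0\in C^1$ satisfy \eqref{g}, with $g_0'>0$ on $]0,+\infty[\,$. Let $g_n$ be nonmonotone $C^1$ functions satisfying \eqref{g}, equal to $g_0$ outside $[1,2]$ and converging uniformly to $g_0$. If $\mu_-(\lambda)<\mu_0(\lambda)$ held for infinitely many $g_n$, we would have positive solutions $u_n$ at $\mu=\mu_0(\lambda)$. Their ranges meet $[1,2]$ by \eqref{med}, so they are uniformly bounded by \eqref{osc}. A subsequence would converge to a positive solution for $g_0$, contradicting \eqref{med}.

We do not have a characterization of the functions $g$ for which $\mu_-(\lambda)<\mu_0(\lambda)$ for all $a$ and all $\lambda$: the condition in Theorem \ref{thB}(ii) is only shown to be sufficient. We also do not know whether the countable exceptional set in Theorem \ref{thA}(ii) can be nonempty.
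\end{remark}

\begin{remark}
\textbf{Linear growth at zero.}
In Theorems \ref{thA} and \ref{thB}, superlinearity at zero is used only to find the second solution for $\mu>\mu_0(\lambda)$. All their other assertions hold, with the same proofs, if $g(u)/u$ is merely bounded near zero. For example, if $g(u)=ue^{-u}$, every sign-changing $a$ with positive average gives two positive Neumann solutions to $\Delta u+\lambda a(x)g(u)=0$ for $\lambda$ large.
\end{remark}

\begin{remark}
\textbf{Periodic solutions.}
Facts (E1)--(E3) also hold on a flat torus. Therefore Theorems \ref{thA}, \ref{thB}(i)--(iii), \ref{thC} and Corollary \ref{cor} are valid for periodic boundary conditions, without the symmetry of the weight required in \cite[Remark 3.5]{BG}. For $N=1$, Theorem \ref{thB}(iv) is valid too. Indeed, cut the circle at a point outside $\overline B$. The functions $\alpha_s$ have the same value and zero derivative at the two endpoints, so they are periodic lower solutions. Since our method is variational, it does not cover the periodic problem with a damping term $cu'$ treated in \cite{BFZ16}.
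\end{remark}

\end{document}
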